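\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand\Res{\operatorname{Res}}
\newcommand\codim{\operatorname{codim}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation and Conventions}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The rank of Thurston's pullback map]{Values at marked points and the rank of Thurston's pullback map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which marked rational maps induce a constant map on Teichm\"uller space. For a polynomial $f$ with marked set $A$, we prove that every fiber of the pullback map has codimension at least $\min(|A|,|f(A)\cup\{\infty\}|)-3$, and that this is sharp. In particular, a polynomial with constant pullback and at least four marked points takes at most two finite values on them. This holds also in the branched case, which the theorem of Cui and Wang does not cover. We prove a similar bound for every rational map, in terms of the size of any one fiber. These results fall short of classifying the polynomials with constant pullback, a problem we leave open.
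\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Thurston's characterization of rational maps \cite{DH} rests on a holomorphic map between Teichm\"uller spaces, obtained by pulling back complex structures along a branched covering $f$. This pullback map can be constant. McMullen's examples, recorded in \cite{BEKP}, are compositions in which the first map is a Belyi map that sends all the marked points into its three distinguished values. Buff, Epstein, Koch and Pilgrim asked whether every example has this form \cite[Question 1]{BEKP}. For rational maps the answer is no, by work of Saenz \cite{Saenz}. For polynomials, Cui and Wang \cite{CW} proved that the answer is yes provided that some marked point lies over a regular value. Their proof moves that value around the sphere. It does not apply in the remaining \emph{branched} case, where every marked point lies over a critical value.

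We do not settle the branched case. What we prove, for all polynomials, is a numerical consequence of McMullen's form: if the pullback is constant and there are at least four marked points, then $f$ takes at most two finite values on them. This is the rank zero case of a sharp lower bound for the rank of the pullback map (Theorem~\ref{poly}). The bound controls every fiber and has no hypothesis on the finite critical points. Theorem~\ref{rat} is a version for arbitrary rational maps. As an application, if a polynomial permutes its postcritical set, then its pullback map is open, with discrete fibers and dense image. A stronger conclusion was proved in \cite{BEKP} under the stronger hypothesis that every critical point is periodic.

Our method is to compactify a fiber of the pullback map by means of the critical values, and to find a divisor along which the values of $f$ at many marked points come together. Since one divisor costs only one dimension, the fiber must be small. Filom \cite{Filom} obtained lower bounds for the rank by a different, pointwise method, based on pushing forward quadratic differentials.

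Several ingredients are borrowed. Lemma~\ref{LL} is a valuative form of the classical finiteness of the Lyashko--Looijenga map \cite{Looijenga}. Projective compactifications of the pullback correspondences of polynomials are used in \cite{BEKP} and \cite{Koch}. The idea of forcing a family of covers with few poles to degenerate goes back to Diaz \cite{Diaz}, and we describe limits of rational maps by their holes as DeMarco does in \cite{DeMarco}.

\section{Background and Definitions}\label{back}

\subsection{The Pullback Map and Its Hurwitz Space}\label{hurwitz}

\begin{notation}
We work over $\C$. The set of critical values of a rational map $f$ is $V(f)$. For a finite set $A\subset\P^1$ with $|A|\ge3$, we write $\T_A$ for the Teichm\"uller space of $(\P^1,A)$, and $\M_A$ for the space of injections $A\to\P^1$ modulo M\"obius transformations. Both have dimension $|A|-3$, and $\pi_A\colon\T_A\to\M_A$ is the universal covering.
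\end{notation}

\begin{definition}
A \emph{marked rational map} $(f,A,B)$ is a rational map $f$ of degree at least two, with finite sets $A,B\subset\P^1$ such that $|A|,|B|\ge3$ and $f(A)\cup V(f)\subset B$.
\end{definition}

Pulling back complex structures defines a holomorphic map $\sigma_f\colon\T_B\to\T_A$. By its \emph{rank} we mean the rank of its derivative at a general point. We use the following algebraic description.

\begin{theorem}[{\cite{Koch}, see also \cite[Section 3]{KPS}}]\label{W}
There are a smooth irreducible variety $\W$, a holomorphic covering $\omega\colon\T_B\to\W$, a finite \'etale morphism $Y\colon\W\to\M_B$, and a morphism $X\colon\W\to\M_A$, such that
$$
Y\circ\omega=\pi_B,\qquad X\circ\omega=\pi_A\circ\sigma_f .
$$
The variety $\W$ is a component of the moduli space of triples $(g,\alpha,\beta)$, where $\alpha\colon A\to\P^1$ and $\beta\colon B\to\P^1$ are injections and $g$ is a rational map with $g\circ\alpha=\beta\circ f|_A$, branched over $\beta(B)$ as $f$ is over $B$. Triples are taken modulo M\"obius transformations of the source and the target, and $X$ and $Y$ record $\alpha$ and $\beta$.
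\end{theorem}

\begin{definition}
We let $r(f,A,B)$ be the least codimension in $\T_B$ of an irreducible component of a fiber of $\sigma_f$.
\end{definition}

Thus $r(f,A,B)$ is at most the rank of $\sigma_f$, and it vanishes exactly when $\sigma_f$ is constant. Since $\omega$ and $\pi_A$ are local biholomorphisms, we may compute it from the fibers of $X$.

\subsection{Constant Pullback Maps}\label{const}

\begin{definition}
The marked map $(f,A,B)$ satisfies \emph{McMullen's condition} if $f=g\circ s$ for rational maps $g$ and $s$ with $|s(A)\cup V(s)|=3$.
\end{definition}

In this case $\sigma_f$ factors through the Teichm\"uller space of a sphere with three marked points, and so is constant. Moreover $|f(A)|\le3$. If $f$ is a polynomial we may take $g$ and $s$ to be polynomials. When $|A|\ge4$ we have $\deg s\geq 2$, so $\infty\in V(s)$, and $f$ takes at most two finite values on $A$.

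We need the following criterion only for an example. A simple closed curve in $\P^1\setminus A$ is \emph{essential} if it has at least two points of $A$ on each side.

\begin{theorem}[{\cite{KPS}, stated in this form in \cite[Theorem A]{CW}}]\label{curves}
The map $\sigma_f$ is constant if and only if no component of the preimage of a simple closed curve in $\P^1\setminus B$ is essential in $\P^1\setminus A$.
\end{theorem}

\section{Lower Bounds for the Rank}\label{bounds}

\subsection{Compactifying a Fiber}\label{families}

Fix $(f,A,B)$ and a point of $B$, which we place at $\infty$. Put $B'=B\setminus\{\infty\}$ and $k=|B'|$, and fix $b_0\in B'$. We identify $\P^{k-2}$ with the projective space of tuples $(x_b)_{b\in B'}$ satisfying $x_{b_0}=0$. For a nonempty $S\subset B'$, let $\Lambda_S\subset\P^{k-2}$ be the linear subspace on which the coordinates indexed by $S$ agree. It is defined by $|S|-1$ independent equations.

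\begin{definition}
A \emph{family} consists of an irreducible normal projective variety $Z$ with function field $L$, elements $x_b\in L$ for $b\in B'$, and a function $g\in L(z)$, possibly independent of $z$, such that
\begin{enumerate}
\item $x_{b_0}=0$, and some $x_b$ equals $1$;
\item the $x_b$ define a finite morphism $\pi\colon Z\to\P^{k-2}$; and
\item if $g\notin L$, every finite critical value of $g$ is one of the $x_b$.
\end{enumerate}
The \emph{codimension} of the family is that of $\pi(Z)$ in $\P^{k-2}$.
\end{definition}

Poles and critical points of $g$ are always taken over an algebraic closure of $L$.

\begin{proposition}\label{fiber}
There are a family of codimension $r(f,A,B)$ and an injection $\alpha\colon A\to\P^1(\C)$ such that $g$ has the same degree and the same number of distinct poles as $f$, and
$$
g(\alpha(a))=x_{f(a)}\qquad(a\in A),
$$
where $x_\infty=\infty$.
\end{proposition}

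\begin{proof}
Let $F$ be an irreducible component of a fiber of $X$ of codimension $r(f,A,B)$. Normalize the triples parametrized by $F$ by fixing three values of $\alpha$ and requiring $\beta(\infty)=\infty$, $\beta(b_0)=0$ and $\beta(b_1)=1$ for some other $b_1\in B'$. Then $\alpha$ is constant on $F$, while the coefficients of $g$ and the values $x_b=\beta(b)$ lie in $L=\C(F)$. Since $Y$ is finite, $L$ is a finite extension of $\C(x_b:b\in B')$. Take for $Z$ the normalization in $L$ of the closure of the image of $F$ in $\P^{k-2}$. Its dimension is $\dim F$, and $\dim\W=k-2$.
\end{proof}

For a prime divisor $D$ of $Z$, let $v_D$ be its valuation and put
$$
\mu_D=\min_{b\in B'}v_D(x_b).
$$
We use the following facts repeatedly.

\begin{lemma}\label{divisors}
Consider a family of codimension $r$ with $\dim Z>0$.
\begin{enumerate}
\item For every $h\in L^\times$ and every integer $n>0$, there is a prime divisor $D$ with $v_D(h)>n\mu_D$.
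\item If $v_D(x_b-x_{b'})>\mu_D$ for some $D$ and all $b,b'\in S$, then $r\ge|S|-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since some $x_b$ is $1$, we have $\mu_D\le0$ for all $D$. Since some $x_b$ is nonconstant, we have $\mu_D<0$ for some $D$. If (1) failed, $h$ would therefore have a pole and no zeros, which is impossible on a normal projective variety.

At the generic point of $D$, the map $\pi$ is given by the functions $x_b/\rho$, where $v_D(\rho)=\mu_D$. So the hypothesis of (2) says that $\pi(D)\subset\Lambda_S$. Since $\pi$ is finite, $\pi(D)$ has codimension $r+1$, and hence $r+1\ge|S|-1$.
\end{proof}

\subsection{Polynomials}\label{polys}

\begin{lemma}\label{LL}
Let $K\supset\C$ be an algebraically closed field with a real valuation $v$ that is trivial on $\C$, and let $\mu\in v(K^\times)$. Let $P\in K[u]$ have degree $d\ge2$ and leading coefficient $\kappa$. Suppose that $P(u_1)$, $P(u_2)$ and all finite critical values of $P$ have valuation at least $\mu$. Then
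\begin{equation}\label{ineq}
d\,v(u_1-u_2)\ge\mu-v(\kappa).
\end{equation}
If the inequality is strict, then $v(P(u_1)-P(u_2))>\mu$.
\end{lemma}

\begin{proof}
After scaling $P$ and making an affine change of $u$, we may assume that $\mu=0$, $\kappa=1$ and $u_2=0$. We claim that $P$ has integral coefficients. If not, there is $\lambda\in K$ with $v(\lambda)<0$ such that the monic polynomial $P_1(u)=\lambda^{-d}P(\lambda u)$ has integral coefficients and its reduction $\bar P_1$ is not $u^d$. The constant term and the critical values of $P_1$ have positive valuation. The polynomial $P_1'/d$ is monic and integral, so every critical point of $\bar P_1$ is the reduction of one of $P_1$. Thus $0$ is the only finite critical value of $\bar P_1$. In characteristic zero this forces $\bar P_1=(u-c)^d$, and $c=0$ because $\bar P_1(0)=0$. This contradiction proves the claim.

Now $u_1$ is a root of the monic integral polynomial $P(u)-P(u_1)$, so $v(u_1)\ge0$, which is \eqref{ineq}. If $v(u_1)>0$, then $P(u_1)$ and $P(0)$ have the same reduction.
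\end{proof}

\begin{theorem}\label{poly}
If $(f,A,B)$ is a marked polynomial, then
$$
r(f,A,B)\ge\min\bigl(|A|,\,|f(A)\cup\{\infty\}|\bigr)-3 .
$$
\end{theorem}

\begin{proof}
Write $r=r(f,A,B)$ and $m=|f(A)\setminus\{\infty\}|$. We must show that $r\ge\min(|A|-3,m-2)$. Take the family of Proposition~\ref{fiber}, and identify $A$ with $\alpha(A)$. If $\dim Z=0$, then $r=k-2\ge m-2$. So assume $\dim Z>0$. The function $g$ has a single pole $p$, which lies in $\P^1(L)$ because it is unique. When we apply Lemma~\ref{LL}, we extend $v_D$ to an algebraic closure of $L$ and take $\mu=\mu_D$.

Suppose first that $p\in\P^1(\C)$. After a constant change of coordinate, $p=\infty$ and $g$ is a polynomial, say with leading coefficient $\kappa$. By Lemma~\ref{divisors}(1), there is a $D$ with $v_D(\kappa)>\mu_D$. For distinct $a,a'\in A\setminus\{p\}$ we have $v_D(a-a')=0$, so \eqref{ineq} is strict. Therefore $v_D(x_{f(a)}-x_{f(a')})>\mu_D$, and Lemma~\ref{divisors}(2) gives $r\ge m-2$.

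Now suppose that $p$ is nonconstant. Then $p\notin A$, so $f(A)\subset B'$. Choose the coordinate so that $A\subset\C$, and put
$$
P(u)=g(p+1/u),\qquad u_a=\frac1{a-p}\quad(a\in A).
$$
Then $P$ is a polynomial, say of degree $d$ with leading coefficient $\kappa$. It has the same critical values as $g$, and
$$
P(u_a)=x_{f(a)},\qquad u_a-u_{a'}=\frac{a'-a}{(a-p)(a'-p)} .
$$
Choose any $a_0\in A$. The nonconstant function $p-a_0$ vanishes along some prime divisor $D$. For $a\ne a_0$ we have $v_D(a-p)=0$, so \eqref{ineq} gives
$$
0>d\,v_D(u_{a_0}-u_a)\ge\mu_D-v_D(\kappa).
$$
For distinct $a,a'\in A\setminus\{a_0\}$ we have $v_D(u_a-u_{a'})=0$, so \eqref{ineq} is strict for this pair. As before, we conclude that
$$
r\ge|f(A\setminus\{a_0\})|-2 .
$$
If $f$ is injective on $A$, the right side is $|A|-3$. Otherwise we choose $a_0$ sharing its value with another point of $A$, and the right side is $m-2$.
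\end{proof}

\begin{corollary}\label{two}
If $(f,A,B)$ is a marked polynomial with $|A|\ge4$ and $\sigma_f$ is constant, then $f$ takes at most two finite values on $A$.
\end{corollary}

\begin{proof}
Put $r(f,A,B)=0$ in Theorem~\ref{poly}.
\end{proof}

\begin{corollary}\label{dyn}
Let $f$ be a postcritically finite polynomial with postcritical set $P_f\ni\infty$, where $|P_f|\ge4$, and take $A=B=P_f$.
\begin{enumerate}
\item If $P_f$ contains $q$ periodic points, then every iterate of $\sigma_f$ has rank at least $q-3$.
\item If $f(P_f)=P_f$, then $\sigma_f$ is open and has discrete fibers, and its image contains the complement of a proper analytic subset of $\T_{P_f}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The $n$th iterate of $\sigma_f$ is the pullback map of $(f^n,P_f,P_f)$, and $f^n(P_f)$ contains all the periodic points of $P_f$. So (1) follows from Theorem~\ref{poly}.

In (2), the theorem shows that all fibers of $\sigma_f$ are discrete. A holomorphic map with discrete fibers between manifolds of equal dimension is open. The morphism $X$ has finite fibers, so it is a finite covering over a dense Zariski open set $U\subset\M_A$. Then $\sigma_f$ restricts to a map
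$$
(X\circ\omega)^{-1}(U)\longrightarrow\pi_A^{-1}(U)
$$
between nonempty covering spaces of $U$. The target is the complement of a proper analytic subset of $\T_A$, and so is connected. Hence this map is surjective.
\end{proof}

\subsection{Rational Maps}\label{rats}

With several poles, one degeneration may no longer suffice. We degenerate repeatedly, losing at least one pole each time.

Let $(P,Q)$ be a nonzero pair of binary forms of the same degree. Its \emph{holes} are the common zeros of $P$ and $Q$. Cancelling common factors gives a map $P/Q$, which may be constant. If $(P_n,Q_n)\to(P,Q)$, then $P_n/Q_n\to P/Q$ locally uniformly away from the holes.

\begin{lemma}\label{holes}
Let $P_n,Q_n$ be coprime complex binary forms of degree $d\ge1$, with $(P_n,Q_n)\to(P,Q)\ne(0,0)$. Put $g_n=P_n/Q_n$ and $g=P/Q$. Suppose that the finite critical values of $g_n$, and its values at two fixed distinct points, lie in a bounded subset of $\C$ independent of $n$. Then
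\begin{enumerate}
\item $Q\ne0$;
\item no hole is a pole of $g$; and
\item if $g$ is nonconstant, each of its finite critical values is a limit of critical values of the $g_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ exceed the absolute values of all points of the bounded set. A component $U$ of $\{|g_n|>R\}$ covers a disk with branching only over its center $\infty$. So $U$ is simply connected, and $\P^1\setminus U$ is connected.

If $Q=0$, remove from $\P^1$ small disks about the holes, with disjoint closures, each containing at most one of the two fixed points. What remains is connected, and $g_n\to\infty$ uniformly on it. For large $n$ it lies in one component $U$. Then $\P^1\setminus U$ lies in one of the disks, although it contains both fixed points. This proves (1).

Suppose that a hole $h$ is a pole of $g$. By (1), $g$ is nonconstant, so $P\ne0$. Choose a point $z_0$ that is neither a hole nor a pole, and enlarge $R$ so that $|g(z_0)|<R$. Choose a small disk $\Delta$ about $h$ whose closure omits $z_0$ and whose boundary avoids the holes and lies in $\{|g|>R\}$. For large $n$, the circle $\partial\Delta$ lies in a component $U$, and $z_0\notin U$. Since $\P^1\setminus U$ is connected, $\Delta\subset U$. Thus $P_n$ has no zero in $\Delta$. But $P(h)=0$, contrary to Hurwitz's theorem. This proves (2).

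Finally let $g$ have local degree $e\ge2$ at $c$, with $w=g(c)$ finite, and let $\Delta$ be any disk about $w$. Take a small circle $\gamma$ about $c$ that avoids the holes. For large $n$, the loop $g_n(\gamma)$ lies in $\Delta$ and winds $e$ times around $w$. If $\Delta$ contained no critical value of $g_n$, then $g_n$ would be injective on each component of $g_n^{-1}(\Delta)$, and $g_n(\gamma)$ would be a Jordan curve. A Jordan curve cannot have winding number $e$, which proves (3).
\end{proof}

\begin{proposition}\label{induct}
Consider a family of codimension $r$ in which $g$ has $\ell$ distinct poles. Suppose there are distinct $a_1,\dots,a_m\in\P^1(\C)$ and distinct $b_1,\dots,b_m\in B'$ with $g(a_i)=x_{b_i}$. Then $r\ge m-2\ell-1$.
\end{proposition}

\begin{proof}
We use induction on $\ell$, and may assume $m\ge2$. If $\ell=0$, then $g\in L$ and the $x_{b_i}$ are all equal, so $r\ge m-1$. Let $\ell\ge1$. If $\dim Z=0$, then $r=k-2\ge m-2$, which is enough. So assume $\dim Z>0$. Write $g=P/Q$, with $P$ and $Q$ coprime forms of degree $d$ over $L$ and one coefficient of $Q$ equal to $1$.

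We first reduce the family along an arbitrary prime divisor $D$. Let $\rho$ be one of the $x_b$ with $v_D(\rho)=\mu_D$. Choose $q\in L^\times$ so that the coefficients of the pair
$$
\bigl(P/(\rho q),\ Q/q\bigr)
$$
have least valuation zero. Let $(\bar P,\bar Q)$ be its reduction over $\C(D)$, and let $\bar x_b$ be the reduction of $x_b/\rho$. A general point $y\in D$ is a limit of points $y_n\in Z$ at which $g/\rho$ specializes to a map of degree $d$ with finite critical values among the $(x_b/\rho)(y_n)$. These numbers converge to the $\bar x_b(y)$, and they include the values of the map at $a_1$ and $a_2$. So Lemma~\ref{holes} applies at every general $y$. Its conclusions then hold at the generic point of $D$: the form $\bar Q$ is nonzero, no hole of $(\bar P,\bar Q)$ is a pole of $\bar g=\bar P/\bar Q$, and if $\bar g$ depends on $z$ its finite critical values are among the $\bar x_b$. Thus the normalization of $D$, with the $\bar x_b$ and $\bar g$, is a family of codimension $r+1$.

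Next we choose $D$ so that there is a hole. By Lemma~\ref{divisors}(1), some $D$ satisfies $v_D(\Res(P,Q))>d\mu_D$. Since $Q/q$ is integral and has $1/q$ as a coefficient, $v_D(q)\le0$. Hence
$$
v_D\bigl(\Res(P/(\rho q),Q/q)\bigr)=v_D(\Res(P,Q))-d\mu_D-2d\,v_D(q)>0 .
$$
So the number $h$ of holes of $(\bar P,\bar Q)$ is at least one.

The form $Q$ has $\ell$ distinct roots, so $\bar Q$ has at most $\ell$. The holes and the poles of $\bar g$ are disjoint sets of roots of $\bar Q$. Therefore $\bar g$ has at most $\ell-h$ poles. The identities $\bar P(a_i)=\bar x_{b_i}\bar Q(a_i)$ show that $\bar g(a_i)=\bar x_{b_i}$ whenever $a_i$ is not a hole, and this is so for at least $m-h$ indices. By induction,
$$
r+1\ge(m-h)-2(\ell-h)-1\ge m-2\ell .\qedhere
$$
\end{proof}

\begin{theorem}\label{rat}
For every marked rational map $(f,A,B)$ and every $b\in B$,
$$
r(f,A,B)\ge|f(A)\setminus\{b\}|-2\,|f^{-1}(b)|-1 .
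$$
In particular, if $\sigma_f$ is constant, then $|f(A)|\le2\,|f^{-1}(b)|+2$ for every $b\in B$.
\end{theorem}

\begin{proof}
Move $b$ to $\infty$, choose one point of $A$ over each point of $f(A)\setminus\{b\}$, and apply Proposition~\ref{induct} to the family of Proposition~\ref{fiber}.
\end{proof}

\subsection{Examples}\label{examples}

Composition with a Belyi polynomial shows that Theorem~\ref{poly} is sharp, however large $B$ is.

\begin{example}
Fix $m\ge2$ and positive integers $n_1,\dots,n_m$. Let $s$ be a Chebyshev polynomial of large degree, normalized so that $V(s)=\{0,1,\infty\}$. Choose distinct $y_1,\dots,y_m\in\C$ with $y_1=0$ and $y_2=1$, and let $A$ consist of $\infty$ together with $n_i$ points of $s^{-1}(y_i)$ for each $i$. Let $g$ be any polynomial that is injective on the $y_i$, put $f=g\circ s$, and take any finite $B\supset f(A)\cup V(f)$. Then $\sigma_f$ factors through $\T_{\{y_1,\dots,y_m,\infty\}}$, so its rank is at most $m-2$. Theorem~\ref{poly} gives the lower bound $m-2$.
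\end{example}

Corollary~\ref{two} implies $|f(A)|\le3$, and this conclusion fails for rational maps. The example below comes from a quadruple of torsion points with constant cross-ratio. Such quadruples are the subject of \cite{BF} (see also \cite{Saenz}), and we claim no novelty for it.

\begin{example}
Let $E$ be an elliptic curve, let $f$ be the map of $\P^1=E/\pm1$ induced by multiplication by $3$, and let $B$ be the image of $E[2]=\{T_0,\dots,T_3\}$. Let $\pm Q_0,\dots,\pm Q_3$ be the points of order three, and let $A$ be the image of the four points $T_i+Q_i$. Then $f$ maps $A$ bijectively onto $B$.

Identify $E$ with $\R^2/\Z^2$. An essential curve in $\P^1\setminus B$ is isotopic to the image of $\{\|\lambda\|=1/4\}$, where $\lambda\colon E\to\R/\Z$ is a primitive character and $\|\cdot\|$ is the distance to $0$. Its preimage under $f$ consists of the three curves $\|\lambda\|=1/12$, $1/4$ and $5/12$. The character $\lambda$ kills exactly two of the $T_i$ and exactly one of the $Q_i$. So the values of $\|\lambda\|$ on $A$ are either
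$$
0,\ \tfrac16,\ \tfrac16,\ \tfrac13\qquad\text{or}\qquad\tfrac16,\ \tfrac13,\ \tfrac13,\ \tfrac12 .
$$
In both cases the middle two values agree, so none of the three curves is essential. Preimages of inessential curves are inessential, and so $\sigma_f$ is constant by Theorem~\ref{curves}.
\end{example}

\section{Questions for Further Study}\label{further}

It remains open whether every marked polynomial with at least four marked points and constant pullback satisfies McMullen's condition. By \cite{CW} and Corollary~\ref{two}, all the finite marked points of a counterexample would lie over at most two critical values. Our degenerations control these values, but they do not produce a factorization of $f$.

For rational maps, we do not know whether $|f(A)|$ is bounded by an absolute constant when $\sigma_f$ is constant. Theorem~\ref{rat} shows that if $|f(A)|$ is large, then every fiber of $f$ must be large.

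This bears on a question of DeMarco, Koch and McMullen \cite[Question 1.2]{DKM}, who ask whether every self-map of a finite set of algebraic points is the postcritical dynamics of a rigid rational map. The polynomials they construct with a prescribed postcritical set satisfy McMullen's condition. By Corollary~\ref{two}, no polynomial with constant pullback, whether or not it has that form, can realize a self-map with four or more values.

\end{document}
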